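# Smoothing operators for barrelled Lie algebras and automatic smoothness of semibounded representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb, Salmasian and Zellner characterized the smoothing operators of smooth unitary representations of Fréchet–Lie groups. We prove a stronger characterization for all barrelled Lie algebras and show that this class of model spaces is optimal. For regular or locally exponential groups, we remove the smoothness hypothesis from both their characterization theorem and their smooth vector theorem. For these groups, this solves Zellner's problem on automatic smoothness. We also prove the Trotter formula in every regular Lie group, and construct host algebras without metrizability.

## 1. Introduction

### Setting

Lie groups $G$ are modelled on Hausdorff locally convex spaces and have a smooth exponential function $\exp:\mathfrak g\to G$. For a curve $\gamma$ in $G$, write $\delta\gamma=\gamma^{-1}\gamma'$.

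The group is *regular*, in Milnor's sense, if each $\xi\in C^\infty([0,1],\mathfrak g)$ equals $\delta\gamma$ for a smooth curve with $\gamma(0)=1$, and $\operatorname{evol}:\xi\mapsto\gamma(1)$ is smooth. It is *locally exponential* if $\exp$ is a local diffeomorphism at $0$.

A *barrel* is a closed, absolutely convex, absorbing set. A space is *barrelled* if every barrel is a $0$-neighbourhood. It is *quasi-barrelled* if this holds for the barrels that absorb all bounded sets.

A *representation* $(\pi,\mathcal H)$ is always unitary and strongly continuous. Write
$$\pi(\exp tx)=e^{tX(x)}=e^{itH(x)},\qquad s_\pi(x)=-\inf\operatorname{Spec}H(x).$$
Let $W_\pi$ be the set of points near which $s_\pi$ is bounded above. Let $\mathcal H^k$ be the space of vectors with $C^k$ orbit map. The representation is *smooth* if $\mathcal H^\infty$ is dense, and *semibounded* if also $W_\pi\ne\emptyset$. Put
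$$\mathcal D^k=\bigcap_{x_1,\dots,x_k}\mathcal D\big(X(x_1)\cdots X(x_k)\big),\qquad \mathcal D^\infty=\bigcap_k\mathcal D^k,\qquad \mathcal D_{\rm ray}=\bigcap_{x,k}\mathcal D\big(X(x)^k\big).$$
All these spaces are $G$-invariant. For $A\in B(\mathcal H)$, consider the following conditions.

1. The map $G\to B(\mathcal H)$, $g\mapsto\pi(g)A$, is smooth for the operator norm.
2. $A\mathcal H\subseteq\mathcal H^\infty$, that is, $A$ is a *smoothing operator*.
3. $A\mathcal H\subseteq\mathcal D^\infty$.
4. $A\mathcal H\subseteq\mathcal D_{\rm ray}$, that is, $A$ is smoothing for each one-parameter subgroup separately.

Clearly (1)⇒(2)⇒(3)⇒(4).

### Previous results

The following are the best results I know of.

* **Smoothing operators.** For smooth $\pi$, the Characterization Theorem of [NSZ] gives (1)⇔(2) if $\mathfrak g$ is metrizable, and (1)⇔(2)⇔(3) if $\mathfrak g$ is metrizable and Baire. Its two other conditions are adjoint reformulations of (1) and (3). The equality $\mathcal D_{\rm ray}=\mathcal H^\infty$ for finite-dimensional groups is due to Goodman [Go].
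* **Smooth vectors.** If $\pi$ is smooth and $x_0\in W_\pi$, then $\mathcal H^\infty=\bigcap_k\mathcal D(X(x_0)^k)$ [NSZ, §3]. Zellner [Z, §1] states as an open problem whether $W_\pi\neq\emptyset$ already implies smoothness. He proves this for locally exponential groups whose Lie algebra is densely spanned by integrable subalgebras, containing a common point of $W_\pi$, on whose groups $\pi$ is smooth [Z, Theorem 2.9]. He also treats certain oscillator groups, double extensions of loop groups, and the Virasoro group.
* **Host algebras.** These are constructed for semibounded representations of metrizable Lie groups in [NSZ, §4].
* **The Trotter formula.** It is known for locally exponential groups [NS], for $R$-regular groups [Gl], and for groups whose evolution map is continuous in the $C^0$-topology [Ha]. The definition of regularity only provides continuity in the $C^\infty$-topology.

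### New results

We replace smoothness of $\pi$ by the following weaker hypothesis.

> **(S)** Either $\mathcal H^1$ is dense, or $G$ is regular, or $G$ is locally exponential.

**Theorem A.**

(a) *If $\mathfrak g$ is barrelled and (S) holds, then $\mathcal H^\infty=\mathcal D^\infty=\mathcal D_{\rm ray}$, and (1)–(4) are equivalent.*

(b) *If $\mathfrak g$ is quasi-barrelled, then (1)⇔(2) for every representation.*

(c) *If $E$ is any non-barrelled locally convex space, then (3)⇒(1) fails for a smooth representation of $(E,+)$. For a suitable $E$, even (2)⇒(1) fails.*

Baire spaces are barrelled and metrizable spaces are quasi-barrelled, so this contains the Characterization Theorem of [NSZ]. It shows that the conclusion of that theorem holds for all Lie groups modelled on $E$ **if and only if** $E$ is barrelled. In particular, it covers all LF-Lie groups. Examples are $\operatorname{Diff}_c(M)$ and compactly supported gauge groups over noncompact manifolds, and countable direct limits of finite-dimensional Lie groups.

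**Theorem B.** *Assume (S).*

(a) *If $x_0\in W_\pi$, then $\pi$ is smooth and $\mathcal H^k=\mathcal D(X(x_0)^k)$ for every $k\in\mathbb N$. Moreover, (1)–(4) are equivalent, with no assumption on $\mathfrak g$.*

(b) *If $\mathfrak g$ is barrelled, then $x_0\in W_\pi$ as soon as, for each $y\in\mathfrak g$, there is an $\varepsilon>0$ for which $H(x_0+\varepsilon y)$ is bounded below.*

Thus Zellner's problem has a positive answer for all regular and all locally exponential groups, including all Banach–Lie groups. For groups in neither class I do not settle it: Theorem B only reduces it to the density of $\mathcal H^1$.

**Theorem C.** *If $G$ is regular and $c:\mathbb R\to G$ is smooth with $c(0)=1$, then*
$$c(t/n)^n\longrightarrow\exp(tc'(0))$$
*locally uniformly in $t$. In particular, the Trotter formula holds in $G$.*

Recall that a *host algebra* is a $C^*$-algebra $\mathcal A$ with a homomorphism $\eta:G\to \mathrm U(M(\mathcal A))$ such that $\rho\mapsto\tilde\rho\circ\eta$ maps nondegenerate representations of $\mathcal A$ injectively to representations of $G$. Here $\tilde\rho$ is the extension to the multiplier algebra.

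**Corollary D.** *Let $G$ be any Lie group, and let $s:\mathfrak g\to\mathbb R\cup\{\infty\}$ be bounded above on a nonempty open set. There is a host algebra whose representations correspond exactly to the smooth representations with $s_\pi\le s$. If $G$ is regular or locally exponential, these are all the continuous representations with $s_\pi\le s$.*

## 2. Product formulas in regular groups

The idea is to approximate a curve by exponentials to high order. The errors are then small enough for $C^\infty$-continuity of $\operatorname{evol}$ to control their product. As in [Ha], we express products by concatenating logarithmic derivatives.

Call a smooth map $r:\mathbb R^d\times\mathbb R\to G$ *$m$-flat* if each curve $r(a,\cdot)$ has the same $m$-jet at $0$ as the constant curve $1$. This property is preserved under conjugation by a smooth function of $a$.

**Lemma 2.1.** *Let $G$ be regular and $V$ an identity neighbourhood. There is an $m\geq1$ with the following property. If $r$ is $m$-flat, $K\subseteq\mathbb R^d$ is compact and $T>0$, then for all sufficiently large $n$,*
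$$r(a_1,h_1)\cdots r(a_n,h_n)\in V\qquad\text{whenever } a_j\in K,\ |h_j|\le T/n.$$

*Proof.* Choose $k$ and a continuous seminorm $p$ such that $\operatorname{evol}(\xi)\in V$ whenever $\sup_t p(\xi^{(l)}(t))\le1$ for all $l\le k$. Put $m=k+1$.

The map $\rho=r^{-1}\partial_hr$ satisfies $\partial_h^l\rho(a,0)=0$ for $l<m$. Taylor's formula gives
$$p(\partial_h^l\rho(a,h))\le C|h|^{m-l}\qquad(a\in K,\ |h|\le T,\ l\le m).$$
Choose a smooth $\theta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The curve $u\mapsto r(a_j,h_j\theta(u))$ has logarithmic derivative
$$\xi_j(u)=h_j\theta'(u)\rho(a_j,h_j\theta(u)).$$
By the chain rule, $p(\xi_j^{(l)})\le C'|h_j|^{m+1}$ for $l\le k$.

Define $\xi(t)=n\xi_j(nt-j+1)$ on $[(j-1)/n,j/n]$. Then $\xi$ is smooth and $\operatorname{evol}(\xi)$ is the product in question. For $l\le k$ we have $p(\xi^{(l)})\le C'T^{m+1}n^{l-m}=O(1/n)$, uniformly in the $a_j$ and $h_j$. ∎

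**Lemma 2.2.** *Let $c:\mathbb R^d\times\mathbb R\to G$ be smooth with $c(a,0)=1$, and let $m\ge1$. There is*
$$P(a,h)=\sum_{j=1}^m h^jz_j(a),\qquad z_j\in C^\infty(\mathbb R^d,\mathfrak g),\quad z_1(a)=\partial_hc(a,0),$$
*such that $\exp P(a,\cdot)$ and $c(a,\cdot)$ have the same $m$-jet at $0$.*

*Proof.* Take a $\mathfrak g$-valued chart $\phi$ with $\phi(1)=0$ and $T_1\phi=\mathrm{id}$. Then $\phi\circ\exp$ has derivative $\mathrm{id}$ at $0$. Hence adding $h^jz$ to $P$ adds $z$ to the $j$-th Taylor coefficient of $\phi(\exp P)$ and leaves the lower coefficients unchanged. Define $z_j(a)$ recursively as the $j$-th Taylor coefficient of
$$h\mapsto\phi(c(a,h))-\phi\Big(\exp\sum_{l<j}h^lz_l(a)\Big).$$
It depends smoothly on $a$. ∎

**Proof of Theorem C.** Fix $T>0$ and an identity neighbourhood $V$, and take $m$ from Lemma 2.1. By Lemma 2.2,
$$c(h)=\exp(hZ(h))\,r(h),$$
where $Z$ is a polynomial, $Z(0)=c'(0)$, and $r$ is $m$-flat. The map
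$$\tilde r((s,u),h)=\exp(sZ(u))\,r(h)\exp(-sZ(u))$$
is also $m$-flat. For $|t|\le T$ and $h=t/n$,
$$c(h)^n=\tilde r((h,h),h)\,\tilde r((2h,h),h)\cdots\tilde r((nh,h),h)\,\exp(tZ(h)).$$
All parameters $(jh,h)$ lie in $[-T,T]^2$. Thus, for large $n$ and all $|t|\le T$,
$$c(t/n)^n\in V\exp(tZ(t/n))\subseteq V^2\exp(tc'(0)).\qquad∎$$

The conclusion also holds for locally exponential groups. There $c(h)=\exp(hZ(h))$ near $0$, with $Z$ continuous and $Z(0)=c'(0)$.

## 3. Differentiable vectors

We use the standard fact that a dense subspace of $\mathcal D(X(x))$ which is invariant under $\pi(\exp\mathbb Rx)$ is a core for $X(x)$.

The next proposition is new for regular groups. The other cases are essentially in [NS] and [NSZ, §1].

**Proposition 3.1.** *Assume (S). Then:*

* **(P1)** $\big(e^{itH(x)/n}e^{itH(y)/n}\big)^n\to e^{itH(x+y)}$ *strongly, for all $x,y\in\mathfrak g$ and $t\in\mathbb R$.*
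* **(P2)** $X(x)+X(y)\subseteq X(x+y)$ *for all $x,y\in\mathfrak g$.*
* **(P3)** *If $v\in\mathcal D^1$ and $x\mapsto X(x)v$ is continuous, then $v\in\mathcal H^1$.*

*Proof of (P1) and (P2).* If $\mathcal H^1$ is dense, then $H(x)+H(y)$ is a symmetric extension of the essentially self-adjoint operator $H(x+y)|_{\mathcal H^1}$. Its closure is therefore $H(x+y)$. This gives (P2), and Trotter's theorem for essentially self-adjoint sums [RS, Theorem VIII.31] gives (P1).

In the other two cases, (P1) follows from Section 2 with $c(h)=\exp(hx)\exp(hy)$. Let $v\in\mathcal D(X(x))\cap\mathcal D(X(y))$ and $w=X(x)v+X(y)v$. Then $\pi(c(h))v=v+hw+o(h)$. For $t>0$, telescoping gives
$$\pi(c(t/n))^nv-v=\int_0^t\pi\big(c(t/n)^{\lfloor ns/t\rfloor}\big)w\,ds+o(1).$$
The locally uniform convergence in Section 2 implies $c(t/n)^{\lfloor ns/t\rfloor}\to\exp s(x+y)$. By dominated convergence,
$$\pi(\exp t(x+y))v-v=\int_0^t\pi(\exp s(x+y))w\,ds.$$
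This proves (P2).

*Proof of (P3).* By (P2), $p(x)=\|X(x)v\|$ is a continuous seminorm. It suffices to show that
$$\frac{d}{dt}\Big|_{t=0}\pi(c(t))v=X(x)v\tag{3.1}$$
for every smooth $c:\mathbb R\to G$ with $c(0)=1$ and $c'(0)=x$. The orbit map then has the continuous differential $(g,x)\mapsto\pi(g)X(x)v$ on $TG\cong G\times\mathfrak g$.

Suppose that $\mathcal H^1$ is dense. For $w\in\mathcal H^1$, the function $g\mapsto\langle\pi(g)v,w\rangle=\langle v,\pi(g^{-1})w\rangle$ is $C^1$. Its derivative in the direction $g\cdot y$, computed along $g\exp(ty)$, is $\langle\pi(g)X(y)v,w\rangle$. Testing against these $w$ gives
$$\pi(c(t))v-v=\int_0^t\pi(c(s))X(\delta c(s))v\,ds,$$
which implies (3.1).

Suppose that $G$ is locally exponential. Write $c(t)=\exp(tZ(t))$ near $0$. Then (3.1) follows from
$$t^{-1}(\pi(c(t))v-v)=\int_0^1\pi(\exp(stZ(t)))X(Z(t))v\,ds.$$

Finally, suppose that $G$ is regular. We claim that every smooth $\gamma:\mathbb R\to G$ with $\gamma(0)=1$ satisfies
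$$\|\pi(\gamma(T))v-v\|\le\int_0^Tp(\delta\gamma(s))\,ds\qquad(T>0).\tag{3.2}$$
Given $\varepsilon>0$, take $m$ from Lemma 2.1 for $V=\{g:\|\pi(g)v-v\|<\varepsilon\}$. Lemma 2.2 gives
$$\exp P(s,h)=r(s,h)\gamma(s)^{-1}\gamma(s+h),$$
with $r$ $m$-flat and $P(s,h)=h\,\delta\gamma(s)+O(h^2)$, uniformly for $s\in[0,T]$. Put $h=T/n$ and $s_j=jh$. Ordering products from left to right, we obtain
$$\prod_{j=0}^{n-1}\exp P(s_j,h)=\Big(\prod_{j=0}^{n-1}\gamma(s_j)r(s_j,h)\gamma(s_j)^{-1}\Big)\gamma(T)\in V\gamma(T)$$
for large $n$. The function $g\mapsto\|\pi(g)v-v\|$ is symmetric and subadditive, and is at most $p(y)$ at $\exp y$. Hence
$$\|\pi(\gamma(T))v-v\|\le\varepsilon+\sum_jp(P(s_j,h)).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (3.2).

Apply (3.2) to $\gamma(t)=\exp(-tx)c(t)$ and to $t\mapsto\gamma(-t)$. Since $\delta\gamma(0)=0$, we get $\|\pi(c(t))v-\pi(\exp tx)v\|=o(t)$. This is (3.1). ∎

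**Lemma 3.2.**

(a) *Suppose that $\mathcal D^1=\mathcal H^1$ and $v\in\mathcal D^k$. If $(x_1,\dots,x_j)\mapsto X(x_1)\cdots X(x_j)v$ is continuous for each $j\le k$, then $v\in\mathcal H^k$.*

(b) *Let $\mathcal D\subseteq\mathcal H^1$ be a subspace invariant under all $X(x)$, and let $A\in B(\mathcal H)$ satisfy $A\mathcal H\subseteq\mathcal D$. Suppose that for every $k\ge1$ there is a continuous seminorm $p_k$ with*
$$\|X(x_1)\cdots X(x_k)A\|\le p_k(x_1)\cdots p_k(x_k).\tag{3.3}$$
*Then $A$ satisfies (1).*

*Proof.* (a) The maps $\Phi_j(g,x_1,\dots,x_j)=\pi(g)X(x_1)\cdots X(x_j)v$, for $j\le k$, are continuous and linear in each $x_l$. For $j<k$, the derivative of $\Phi_j$ in the direction $g\cdot y$ is $\Phi_{j+1}(g,y,x_1,\dots,x_j)$. So $\Phi_j$ is $C^{r+1}$ whenever $\Phi_j$ and $\Phi_{j+1}$ are $C^r$. By induction, $\Phi_0$ is $C^k$.

(b) Let $A'=X(x_1)\cdots X(x_j)A$, with $j\ge0$. By (3.3), $y\mapsto X(y)A'$ is norm continuous. For a smooth curve with $\gamma(0)=1$, we have the strong integral identity
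$$\pi(\gamma(t))A'-A'=\int_0^t\pi(\gamma(s))X(\delta\gamma(s))A'\,ds.\tag{3.4}$$
Apply it to $\gamma_z(s)=\phi^{-1}(sz)$, where $\phi$ is a chart centred at $1$. As $z\to0$, we have $\delta\gamma_z\to0$ uniformly on $[0,1]$. Thus $g\mapsto\pi(g)A'$ is norm continuous at $1$, and hence everywhere.

The integrand in (3.4) is therefore norm continuous, and (3.4) can be differentiated in norm. The argument of (a) now applies to the $B(\mathcal H)$-valued maps $\pi(g)X(x_1)\cdots X(x_j)A$, which are jointly continuous by (3.3). ∎

We also need the weak commutation relation
$$\langle X(x)v,X(y)w\rangle-\langle X(y)v,X(x)w\rangle=\langle X([x,y])v,w\rangle\qquad(v,w\in\mathcal H^1).\tag{3.5}$$
It follows by differentiating at $t=0$ the identity
$$\langle X(y)v,\pi(\exp(-tx))w\rangle=-\langle\pi(\exp tx)v,X(\operatorname{Ad}(\exp tx)y)w\rangle.$$
In particular, $X$ restricts to a Lie algebra representation on any $\mathcal D$ as in Lemma 3.2(b).

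## 4. Proof of Theorem A

On a barrelled space, a separately continuous multilinear map need not be continuous. We overcome this with a noncommutative Hölder inequality, which bounds mixed products by pure powers and lower-order terms.

**Lemma 4.1.** *Let a real Lie algebra act by skew-symmetric operators on a pre-Hilbert space. Fix $k\ge2$, Lie algebra elements $x_1,\dots,x_k$, and a vector $v$. Let $L$ consist of all $x_i$, $[x_i,x_j]$ and $[[x_i,x_j],x_l]$. Suppose that*
$$\|x_i^kv\|\le1\ \text{ for all } i,\qquad \|y_1\cdots y_{k-1}v\|\le1\ \text{ for all } y_1,\dots,y_{k-1}\in L.$$
*Then $\|x_1\cdots x_kv\|\le C_k:=2^{k+1}k^2$.*

*Proof.* Regard the $x_i$ as distinct letters. Let $M$ be the maximum of $\|av\|$ over the words $a$ of length $k$. We may assume $M\ge1$.

We first show that swapping adjacent letters in a word $w$ of length $2k$ changes $\langle wv,v\rangle$ by at most $M+1$. The change is $\langle w'v,v\rangle$, where $w'$ has $2k-1$ factors, one of which is a bracket.

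If the bracket is not the middle factor, split $w'$ into a block of $k$ letters and a block of $k-1$ factors containing the bracket. Skew-symmetry and Cauchy–Schwarz give the bound $M$. If the bracket is the middle factor, first swap it with its right neighbour. This produces an extra term with $2k-2$ factors from $L$, which is bounded by $1$.

Now let $a$ be a word of length $k$ containing different letters $x_i$ and $x_j$. Form $b$ from $a$ by replacing one $x_j$ with $x_i$. Form $c$ from $a$ by replacing one $x_i$ with $x_j$. Write $\bar a$ for the reversed word. Then $\bar aa$ and $\bar cb$ differ by at most $2k^2$ adjacent swaps, so
$$\|av\|^2\le\|bv\|\,\|cv\|+2k^2(M+1)\le M\|bv\|+4k^2M.$$
Put $d(a)=M-\|av\|$. Since $\|av\|^2\ge M^2-2Md(a)$, we obtain
$$d(b)\le2d(a)+4k^2.$$
Start with a word for which $d=0$, and fix a letter $x_i$ occurring in it. At most $k-1$ replacements lead to $x_i^k$. Therefore $M\le1+4k^2(2^{k-1}-1)\le C_k$. ∎

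**Proposition 4.2.** *Let $\mathcal D\subseteq\mathcal H^1$ be a subspace invariant under all $X(x)$, and let $A\in B(\mathcal H)$ satisfy $A\mathcal H\subseteq\mathcal D$. Suppose that $\mathfrak g$ is barrelled, or that $\mathfrak g$ is quasi-barrelled and $\mathcal D=\mathcal H^\infty$. Then $A$ satisfies (1).*

*Proof.* Put $F_k(x_1,\dots,x_k)=\|X(x_1)\cdots X(x_k)A\|$. This is finite, by induction and the closed graph theorem. For each $j$, it is the supremum of
$$\big|\langle X(x_j)\,X(x_{j+1})\cdots X(x_k)Av,\ X(x_{j-1})\cdots X(x_1)w\rangle\big|$$
over $v\in\mathcal H$ and $w\in\mathcal D$ of norm at most $1$. Since $\mathcal D\subseteq\mathcal H^1$, these expressions are continuous in $x_j$. Thus $F_k$ is a lower semicontinuous seminorm in each variable.

The set $S_k=\{x:F_k(x,\dots,x)\le1\}$ absorbs points. If $\mathcal D=\mathcal H^\infty$, it absorbs every bounded set $K$. Indeed, $\sup_{x\in K}\|X(x)^kAv\|<\infty$ for each $v$, because $Av$ is smooth, and the uniform boundedness principle applies in $\mathcal H$.

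Consequently, in either case, the closed absolutely convex hull of $U\cap S_k$ is a $0$-neighbourhood for every $0$-neighbourhood $U$.

We prove (3.3) by induction on $k$. The set $S_1$ is closed and absolutely convex, so $F_1$ is continuous. For $k\ge2$, continuity of the bracket gives a $0$-neighbourhood $U$ such that
$$p_{k-1}(x),\ p_{k-1}([x,y]),\ p_{k-1}([[x,y],z])\le1\qquad(x,y,z\in U).$$
Apply Lemma 4.1 to the vectors $Av$ with $\|v\|\le1$. It gives $F_k\le C_k$ on $(U\cap S_k)^k$. Treating one variable at a time, we extend this bound to the closed absolutely convex hull of $U\cap S_k$. That hull is a $0$-neighbourhood, so (3.3) follows. Now apply Lemma 3.2(b). ∎

This proves **Theorem A(b)**.

**Proof of Theorem A(a).** For $v\in\mathcal D^1$, the function
$$x\mapsto\|X(x)v\|=\sup_{t\ne0}|t|^{-1}\|\pi(\exp tx)v-v\|$$
is lower semicontinuous, and it is a seminorm by (P2). It is therefore continuous, since $\mathfrak g$ is barrelled. By (P3), $\mathcal D^1=\mathcal H^1$.

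Next we show $\mathcal D_{\rm ray}\subseteq\mathcal D^\infty$. Hypothesis (S) passes to subrepresentations, so for this step we may assume that $\mathcal D_{\rm ray}$ is dense. Then $\mathcal H^1$ is a core for every $X(x)$. Also, (3.5) gives $[X(x),X(y)]=X([x,y])$ on $\mathcal D^2$.

Let $v\in\mathcal D_{\rm ray}\cap\mathcal D^k$ with $k\ge1$. Define a conjugate-linear functional on $\mathcal H^1$ by
$$\Lambda(x_0,\dots,x_k)(w)=\langle X(x_1)\cdots X(x_k)v,X(x_0)w\rangle.$$
The map $\Lambda$ is multilinear. We consider its values modulo functionals that are bounded for the norm of $\mathcal H$.

* Swapping $x_0$ and $x_1$ changes $\Lambda$ by a bounded functional, by (3.5).
* Swapping $x_j$ and $x_{j+1}$, for $j\ge1$, changes it by $\langle u,X(x_0)w\rangle$, where $u$ is a product of $k-1$ generators applied to $v$. Since $u\in\mathcal D^1$, this is bounded.
* $\Lambda(x,\dots,x)$ is bounded, because $v\in\mathcal D(X(x)^{k+1})$.

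Modulo bounded functionals, $\Lambda$ is thus symmetric and vanishes on the diagonal. By polarization, all its values are bounded. As $\mathcal H^1$ is a core for the skew-adjoint operator $X(x_0)$, we get $X(x_1)\cdots X(x_k)v\in\mathcal D(X(x_0))$. Hence $v\in\mathcal D^{k+1}$, and induction gives $\mathcal D_{\rm ray}=\mathcal D^\infty$.

Proposition 4.2 with $\mathcal D=\mathcal D^\infty$ now yields (4)⇒(1). Taking $A$ of rank one gives $\mathcal D_{\rm ray}=\mathcal H^\infty$. ∎

**Proof of Theorem A(c).** Let $B\subseteq E$ be a barrel which is not a $0$-neighbourhood, and let $B^\circ\subseteq E'$ be its polar. On $\ell^2(B^\circ)$, put
$$(\pi(x)v)(\lambda)=e^{i\lambda(x)}v(\lambda).$$
Finitely supported vectors are smooth, so $\pi$ is smooth. By the bipolar theorem, $x\mapsto\|X(x)\|$ is the Minkowski functional of $B$. It is finite but discontinuous. Thus $A=1$ satisfies (3) but not (1).

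For the second assertion, let $E=\ell^\infty(\mathbb N,\mathbb R)$ with the seminorms $p_a(x)=\sup_n|a_nx_n|$, $a\in c_0$. Let $\pi(x)$ be multiplication by $e^{ix}$ on $\ell^2$. For each $v\in\ell^2$ there is a strictly positive $a\in c_0$ with $v/a\in\ell^2$. Then
$$\|X(x_1)\cdots X(x_k)v\|\le\|v/a\|\prod_jp_{a^{1/k}}(x_j).$$
So $\pi$ is continuous, and every vector is smooth by (P3) and Lemma 3.2(a). However, the unit vectors $e_n$ tend to $0$ in $E$, while $\|\pi(e_n)-1\|=|e^i-1|$. Thus $A=1$ satisfies (2) but not (1). ∎

## 5. Proof of Theorem B

The main difficulty is that the generators are not known to have a common dense domain. We first produce a common *form* domain by passing to imaginary time in (P1). Analytic continuation of product formulas is a classical device. We combine it with the following result.

**Kato's product formula** [K]. *Let $S_1,S_2\ge0$ be self-adjoint. Let $\Pi$ be the projection onto the closure of $\mathcal D(S_1^{1/2})\cap\mathcal D(S_2^{1/2})$, and let $C$ be their form sum on that closure. Then $(e^{-S_1/n}e^{-S_2/n})^n\to e^{-C}\Pi$ strongly.*

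If $H(x)$ is bounded below, let $q_x$ be its closed form and $Q(x)$ its form domain.

**Lemma 5.1.** *Assume (S). If $H(x)$ and $H(y)$ are bounded below, then so is $H(x+y)$, and*
$$Q(x+y)=Q(x)\cap Q(y),\qquad q_{x+y}=q_x+q_y.$$

*Proof.* Choose real $a,b$ such that $S_1=H(x)+a$ and $S_2=H(y)+b$ are nonnegative. Put $R=H(x+y)+a+b$. The functions
$$F_n(z)=\big(e^{izS_1/n}e^{izS_2/n}\big)^n$$
are contraction-valued and strongly continuous for $\operatorname{Im}z\ge0$, and holomorphic for $\operatorname{Im}z>0$. By (P1), $F_n(u)\to e^{iuR}$ strongly for real $u$. The Poisson formula and dominated convergence give, for $s>0$,
$$F_n(t+is)v=\frac1\pi\int_{\mathbb R}\frac{s\,F_n(u)v}{(t-u)^2+s^2}\,du\longrightarrow e^{itR-s|R|}v.$$
The limit is holomorphic by Vitali's theorem. The Cauchy–Riemann equation gives $(|R|-R)e^{-s|R|}=0$, so $R\ge0$.

At $z=i$, Kato's formula now gives $e^{-R}=e^{-C}\Pi$. Since $e^{-R}$ is injective, $\Pi=1$ and $R=C$. ∎

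**Proof of Theorem B(a).** Choose $c\ge0$ and a continuous seminorm $p$ with $H(x_0+y)\ge-c$ whenever $p(y)\le1$. Put
$$N=H(x_0)+c+1\ge1,\qquad Q=\mathcal D(N^{1/2}).$$

*Step 1: a common form domain.* Let $p(y)<\lambda<1$. Apply Lemma 5.1 to the decompositions
$$2x_0=(x_0+y)+(x_0-y),\qquad x_0+y=(1-\lambda)x_0+\lambda(x_0+y/\lambda).$$
The first gives $Q\subseteq Q(x_0+y)$ and the second gives the reverse inclusion. Thus $Q(x)=Q$ on the open convex cone
$$\Omega=\{\mu(x_0+y):\mu>0,\ p(y)<1\}.$$

On $\Omega$, the map $x\mapsto q_x$ is additive and positively homogeneous. Since $\mathfrak g=\Omega-\Omega$, it extends uniquely to a linear map $y\mapsto b_y$ from $\mathfrak g$ to the Hermitian forms on $Q$.

For $p(y)<1$, the inequalities $q_{x_0\pm y}\ge-c$ give $|b_y(v,v)|\le\|N^{1/2}v\|^2$. Hence there are bounded self-adjoint operators $T(y)$, depending linearly on $y\in\mathfrak g$, with
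$$b_y(v,w)=\langle T(y)N^{1/2}v,N^{1/2}w\rangle,\qquad\|T(y)\|\le p(y).$$

*Step 2: commutator estimates.* This step is a variant of the argument in [NSZ, §3], which rests on Nelson's commutator theorem. Put $U_t=e^{itN}$ and $\alpha_t=\operatorname{Ad}(\exp tx_0)$. Then
$$U_tH(x_0+y)U_{-t}=H(x_0+\alpha_ty).$$
Comparing forms gives
$$U_tT(y)=T(\alpha_ty)U_t,\tag{5.1}$$
first when $p(y),p(\alpha_ty)<1$, and then for all $y$ by scaling.

The map $t\mapsto T(\alpha_ty)$ is norm smooth. For $v\in\mathcal D(N^k)$, equation (5.1) therefore shows that $t\mapsto U_tT(y)v$ is $C^k$. So $T(y)v\in\mathcal D(N^k)$, and
$$(iN)^kT(y)v=\sum_{j=0}^k\binom kjT\big((\operatorname{ad}x_0)^jy\big)(iN)^{k-j}v.$$
Define the continuous seminorm $r_k(y)=\sum_{j=0}^k\binom kjp((\operatorname{ad}x_0)^jy)$. For $s=0$ and $s=k$, the operator $T(y)$ preserves $\mathcal D(N^s)$ and
$$\|N^sT(y)v\|\le r_k(y)\|N^sv\|.$$
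By interpolation (the Heinz inequality), the same holds for $0\le s\le k$. Consequently $B(y)=N^{1/2}T(y)N^{1/2}$ maps $\mathcal D(N^{k+1})$ into $\mathcal D(N^k)$, with
$$\|N^kB(y)v\|\le r_{k+1}(y)\|N^{k+1}v\|\qquad(k\ge0).\tag{5.2}$$

*Step 3: identification of the generators.* For $x\in\Omega$, $v\in\mathcal D(N)$ and $w\in Q=Q(x)$, we have $q_x(v,w)=\langle B(x)v,w\rangle$. Hence $v\in\mathcal D(H(x))$ and $H(x)v=B(x)v$. By (P2), this extends to all $x\in\Omega-\Omega=\mathfrak g$. Now (5.2) and (P3) give
$$\mathcal D(N)=\mathcal D^1=\mathcal H^1.$$
Iterating (5.2) gives $\mathcal D(N^k)\subseteq\mathcal D^k$ and
$$\|X(x_1)\cdots X(x_k)v\|\le r_1(x_1)\cdots r_k(x_k)\,\|N^kv\|.\tag{5.3}$$
By Lemma 3.2(a), $\mathcal D(N^k)\subseteq\mathcal H^k$. The reverse inclusion is immediate. In particular, $\mathcal H^\infty=\bigcap_k\mathcal D(N^k)$ is dense.

Finally, suppose that $A$ satisfies (4). Then $A\mathcal H\subseteq\mathcal H^\infty$, and each $N^kA$ is bounded by the closed graph theorem. So (5.3) implies (3.3), and Lemma 3.2(b) gives (1). ∎

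Every Schwartz function $\psi$ can be written as $\psi(\lambda)=\int f_\psi(t)e^{it\lambda}dt$ with $f_\psi$ Schwartz. We will use the resulting strong integral formula
$$\psi(H(x))=\int_{\mathbb R}f_\psi(t)\pi(\exp tx)\,dt.\tag{5.4}$$

**Proof of Theorem B(b).** We may assume $\mathcal H\neq0$. Lemma 5.1 shows that $s_\pi$ is convex. By (5.4), $x\mapsto\psi(H(x))$ is strongly continuous. The inequality $s_\pi(x)\le c$ says that $\psi(H(x))=0$ for all $\psi\in C_c^\infty((-\infty,-c))$. Hence $s_\pi$ is lower semicontinuous.

The hypothesis with $y=0$ gives $s_\pi(x_0)<\infty$. The set
$$\{y:s_\pi(x_0+y)\le s_\pi(x_0)+1,\ \ s_\pi(x_0-y)\le s_\pi(x_0)+1\}$$
is closed, convex and symmetric. It is absorbing by the hypothesis and convexity. It is therefore a $0$-neighbourhood, so $x_0\in W_\pi$. ∎

## 6. Proof of Corollary D

We use the construction of [NSZ, §4], with Theorem B in place of metrizability.

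The class of smooth representations $\sigma$ with $s_\sigma\le s$ is closed under direct sums and subrepresentations. Let $\pi$ be the direct sum of a set of representatives of its cyclic members. Choose $x_0\in W_\pi$, and put
$$b=e^{-H(x_0)},\qquad\mathcal A=C^*\big(\pi(G)\,b\,\pi(G)\big)\subseteq\pi(G)''.$$
The algebra $\mathcal A$ acts nondegenerately, since $b$ has dense range. The operators $\pi(g)$ are multipliers of $\mathcal A$, and we set $\eta(g)=\pi(g)$.

The products $\pi(g_0)b\pi(g_1)\cdots b\pi(g_n)$, $n\ge1$, span a dense subalgebra $\mathcal A_0$. By Theorem B, their ranges lie in $\mathcal H^\infty$, and $g\mapsto\pi(g)a$ is norm smooth for every $a\in\mathcal A_0$.

Let $(\rho,\mathcal K)$ be a nondegenerate representation of $\mathcal A$, and put $\sigma=\tilde\rho\circ\eta$. The total set $\rho(\mathcal A_0)\mathcal K$ consists of smooth vectors, so $\sigma$ is smooth. Write $H_\sigma(x)$ for its self-adjoint generators.

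After right multiplication by $a\in\mathcal A_0$, the integral (5.4) converges in the norm of $\mathcal A$. Hence
$$\rho\big(\psi(H(x))a\big)=\psi(H_\sigma(x))\rho(a).$$
Taking $\psi$ supported outside $\operatorname{Spec}H(x)$ shows that $\operatorname{Spec}H_\sigma(x)\subseteq\operatorname{Spec}H(x)$. Thus $s_\sigma\le s$.

Taking $x=x_0$ and $\psi(\lambda)=e^{-\lambda}$ on $\operatorname{Spec}H(x_0)$ gives $\rho(b)=e^{-H_\sigma(x_0)}$. Therefore $\sigma$ determines $\rho$, and $(\mathcal A,\eta)$ is a host algebra.

Conversely, every member of the class is a direct sum of copies of subrepresentations of $\pi$. Each such subrepresentation reduces $\mathcal A$, and so comes from a nondegenerate representation of $\mathcal A$. The last assertion of the corollary follows from Theorem B(a). ∎
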